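\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
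\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The isoperimetric problem in unitarily invariant convex bodies,\\ application to Schatten balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the isoperimetric problem, asymptotically in the dimension and at every volume fraction, for all unitarily invariant convex bodies and log-concave measures on traceless self-adjoint matrices. The isoperimetric profile converges to a multiple of the Gaussian profile. The square of the multiple is the spectral gap of the free Dirichlet form of the limiting eigenvalue distribution, and it is also the limit of the spectral gap of the measure. No smoothness or strict convexity is assumed.

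The same holds for the $p$-Schatten balls of self-adjoint matrices with $2\le p<\infty$. As a consequence, the KLS inequality with constant $4$, checked on these balls by Dworaczek Guera, Memin and Pain for $f(X)=\Tr(X^r)^q$, is valid in large dimension for every function.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $\F=\R,\mathbb C$ or $\mathbb H$, let $\beta=\dim_\R\F$, and let $K_N$ be $\mathrm{SO}(N)$, $\mathrm{SU}(N)$ or $\mathrm{Sp}(N)$ accordingly. We denote by $E_N$ the space of $N\times N$ self-adjoint matrices over $\F$ and by $E_N^0$ its traceless part. Both carry the norm
\begin{equation}\label{eq:norm}
|X|^2\coloneqq\tfrac{\beta N}{2}\Tr X^2 .
\end{equation}
A measure is called \emph{invariant} if it is preserved by conjugation by $K_N$. Log-concave measures are assumed to have a density. A matrix with an invariant log-concave law can be written $X=U\diag(x)U^*$, where $U$ is Haar distributed on $K_N$ and the eigenvalues $x_1\ge\dots\ge x_N$ are independent of $U$, with density
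\begin{equation}\label{eq:weyl}
\frac1{Z_N}\prod_{i<j}|x_i-x_j|^\beta\, e^{-\Psi(x)} .
\end{equation}
Here $\Psi$ is symmetric and convex, with values in $\R\cup\{+\infty\}$. The $\beta$-ensembles with Freud weights correspond to $\Psi(x)\propto\sum|x_i|^p$. Uniform measures on invariant convex bodies correspond to $\Psi\in\{0,+\infty\}$.

For a probability measure $\mu$ on a Euclidean space, let $\mu^+(A)=\liminf_{\varepsilon\to0}\mu(A_\varepsilon\setminus A)/\varepsilon$, where $A_\varepsilon$ is the $\varepsilon$-neighbourhood of $A$. The \emph{isoperimetric profile} and the \emph{spectral gap} are
\[
I_\mu(v)\coloneqq\inf\{\mu^+(A):\mu(A)=v\},\qquad \gap(\mu)\coloneqq\inf_f\frac{\E_\mu|\nabla f|^2}{\Var_\mu f}.
\]
The standard Gaussian measure has profile $I\coloneqq\Phi'\circ\Phi^{-1}$, where $\Phi$ is the normal distribution function.

The Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{KLS} concerns the order of magnitude of these quantities. For Schatten balls, it was tested on particular symmetric functions of the eigenvalues in \cite{DFGZ,DMP}, and it has since been proved for all log-concave measures \cite{BKL,SZ,BK}. This leaves open the isoperimetric problem itself: what is the least area needed to cut off a given fraction of a Schatten ball? We answer this question as $N\to\infty$, for every invariant body at once.

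The answer is a one-dimensional variational problem. For a compactly supported probability measure $\rho$ on $\R$ without atoms, set
\begin{equation}\label{eq:free}
\partial\varphi(x,y)\coloneqq\frac{\varphi(x)-\varphi(y)}{x-y},\qquad
\cE(\varphi)\coloneqq\iint(\partial\varphi)^2\diff\rho\diff\rho,\qquad
\g(\rho)\coloneqq\inf_{\varphi\in L^2(\rho)}\frac{\cE(\varphi)}{\Var_\rho\varphi}.
\end{equation}
The number $1/\g(\rho)$ is the \emph{free Poincar\'e constant} of $\rho$. It is finite because $\Var_\rho\varphi=\frac12\iint(x-y)^2(\partial\varphi)^2\diff\rho\diff\rho$.

\subsection{Main results}

\subsubsection{About invariant log-concave measures}

\begin{theorem}[Isoperimetric profile]\label{thm:main}
For each $N$, let $\mu_N$ be an invariant log-concave probability measure on $E_N^0$, scaled so that $\E[N^{-1}\Tr X^2]=1$. Assume that the mean empirical distribution of the eigenvalues converges weakly to $\rho$. Then $\rho$ has compact support, variance $1$ and no atoms, and
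\begin{equation}\label{eq:main}
\sup_{0<v<1}\Big|I_{\mu_N}(v)-\sqrt{\g(\rho)}\,I(v)\Big|\xrightarrow[N\to\infty]{}0,\qquad
\gap(\mu_N)\xrightarrow[N\to\infty]{}\g(\rho).
\end{equation}
Moreover $\g(\rho)\le1$, with equality if and only if $\rho$ is the semicircle law.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{itemize}
\item By tightness, the convergence assumption holds along a subsequence of any subsequence. Hence \emph{every} sequence of measures scaled in this way satisfies $I_{\mu_N}=\sqrt{\gap(\mu_N)}\,I+o(1)$.
\item The action on $E_N^0$ is irreducible, so $\Cov(\mu_N)=(1+o(1))\mathrm{Id}$. Thus $1/\g(\rho)$ is the exact limiting constant in the KLS inequality for $\mu_N$. Linear functions attain it only in the semicircular case.
\item The upper bound comes from the curved sets $\{\varphi(X)_{11}-N^{-1}\Tr\varphi(X)>t\}$, where $\varphi$ is nearly optimal in \eqref{eq:free}.
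\item The theorem covers the traceless section of the unit ball of any unitarily invariant norm. It also covers the set of density matrices, after centring. There $\rho$ is a translate of the Marchenko--Pastur law of parameter $1$, and (see Appendix~\ref{app})
\begin{equation}\label{eq:MP}
\frac1{\g(\rho)}=\sup_{(c_m)}\frac{\sum_{m\ge0}(c_m+c_{m+1})^2}{\sum_{m\ge0}(m+1)c_m^2},
\end{equation}
which is numerically close to $1.79$.
\end{itemize}
\end{remark}

\subsubsection{About the \texorpdfstring{$p$}{p}-Schatten balls}

The trace has to be removed in Theorem~\ref{thm:main}, since it can have an arbitrary log-concave law. For the balls studied in \cite{DMP} it turns out to play no role. For $2\le p<\infty$, let $V(x)=c_p|x|^p$ with $c_p=\Gamma(\frac p2)\Gamma(\frac12)/\Gamma(\frac{p+1}2)$, and let
\[
B_{p,N}\coloneqq\{X\in E_N:\Tr V(X)\le N/p\}.
\]
This is a dilate of the unit ball of the $p$-Schatten norm. The Ullman distribution and its variance are
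\begin{equation}\label{eq:ullman}
\diff\rho_p(x)=\mathbf 1_{|x|\le1}\,\frac p\pi\int_{|x|}^1\frac{t^{p-1}\diff t}{\sqrt{t^2-x^2}}\diff x,\qquad \sigma_p^2=\frac p{2(p+2)}.
\end{equation}

\begin{theorem}[Schatten balls]\label{thm:schatten}
Let $2\le p<\infty$ and let $\mu_N$ be uniform on $B_{p,N}$. Then \eqref{eq:main} holds with $\rho=\rho_p$.
\end{theorem}

\begin{corollary}\label{cor:KLS}
Let $2\le p<\infty$. For $N$ large enough, the uniform measure $\mu$ on the $p$-Schatten ball of $E_N$ satisfies, for every smooth function $f$,
\[
\Var_\mu f\le4\,\|\Cov(\mu)\|_{\mathrm{op}}\,\E_\mu|\nabla f|^2 .
\]
\end{corollary}

The case $f(X)=\Tr(X^r)^q$ is the subject of \cite[Theorem 1.10]{DMP}. Our method gives no rate of convergence and does not describe the exact minimizers at finite $N$. For $p<2$ and $p=\infty$, only the traceless sections are treated.

\subsection{Connection with the literature}

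\paragraph{Isoperimetry in convex bodies.}
The general theory determines $\gap(\mu)$ and $I_\mu(1/2)$ up to universal factors \cite{Mil09,BKL,SZ,BK}. See \cite{Mil26} for a short proof of the KLS theorem and a conjecture on the best constant. Sharp profiles are known in few cases, and usually come from rotational symmetry, from a product structure or from a curvature bound \cite{Bob,BL}. The measures considered here have none of these in general. We do not use the KLS theorem, only the earlier bounds \cite{Kla,KL}.

\paragraph{Free Poincar\'e inequalities.}
The form $\cE$ comes from Voiculescu's free difference quotient. Its gap for the semicircle law of variance $1$ equals $1$ \cite{Bia}. Diez \cite{Diez} recently proved a free analogue of the KLS bound in several variables. Testing the matrix Poincar\'e inequality on the entries of $\varphi(X)$ is a standard way to obtain a free Poincar\'e inequality. Theorem~\ref{thm:main} contains the converse: no other function of $X$ does better.

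\paragraph{Gaussian limits of compact groups.}
Cacciatori, Shioya, Ursino and Yokota \cite{CSUY} proved that the classical groups with their bi-invariant metrics converge to a Gaussian space in Gromov's weak topology. They combine a comparison of Haar and Gaussian moments, a Fock space decomposition and heat regularization. Section~\ref{sec:group} uses the same scheme. What we add there is the treatment of anisotropic left-invariant gradients and the computation of their gap. Related ideas appear in Kane's decomposition of Gaussian polynomials \cite{Kane} and in \cite{EKLM}. The weighted rotation Laplacian that we meet generates the eigenvector flow of Bourgade and Yau \cite{BY}. Using the convexity of the logarithmic interaction is classical, see for instance \cite{BEY}.

\subsection{Definitions and strategy}

\begin{definition}\label{def:regular}
A sequence of invariant measures has a \emph{regular spectrum}, with limit $\rho$, if $\rho$ has compact support and no atoms, and there are deterministic $\gamma_1,\dots,\gamma_N$, depending on $N$, such that:
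\begin{enumerate}
\item $\max_i|x_i-\gamma_i|\to0$ in probability;
\item $N^{-1}\sum_i\delta_{\gamma_i}\to\rho$ and $\max_i\operatorname{dist}(\gamma_i,\supp\rho)\to0$;
\item $\int(x-y)^{-2}\diff\rho(y)=+\infty$ for every $x\in\supp\rho$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:weights}
\emph{Block weights} are symmetric nonnegative arrays $(c_{ij})_{i,j\le N}$, bounded uniformly in $N$, which depend only on the blocks of $i$ and $j$ in a partition of $\{1,\dots,N\}$ into a fixed number of blocks, each of size at least $cN$. We set
\[
a_i\coloneqq\frac1N\sum_jc_{ij},\qquad (\cL v)_i\coloneqq\frac1N\sum_jc_{ij}(v_i-v_j).
\]
The weights are \emph{$\lambda$-expanding} if, for large $N$, all $a_i\ge\lambda$ and $2\cL\ge\lambda$ on $\{\sum v_i=0\}$.
\end{definition}

\paragraph{Known results.} We use the following facts on a log-concave probability measure $\mu$ on $\R^n$.
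\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If the density of $\mu$ is $e^{-\lambda|x|^2/2}$ times a log-concave function, then the monotone transport from the standard Gaussian measure to $\mu$ is $\lambda^{-1/2}$-Lipschitz \cite{Caf}. Moreover $I_\mu\ge\sqrt\lambda\,I$, and Bobkov's inequality
$I(\E f)\le\E\sqrt{I(f)^2+|\nabla f|^2/\lambda}$
holds for locally Lipschitz $f$ with values in $[0,1]$ \cite{Bob,BL}.
\item\label{F2} The profile $I_\mu$ is concave on $(0,1)$ and symmetric about $1/2$, see \cite[Section 6]{Mil09}.
\item\label{F3} If $\Cov(\mu)=\mathrm{Id}$, then $\gap(\mu)\ge c/\log n$ \cite{Kla}. Consequently $\mu(|f-\E f|>s)\le Ce^{-cs/\sqrt{\log n}}$ for $1$-Lipschitz $f$. The density of $\mu$ is at most $C^n$ \cite{KL}.
\end{enumerate}

\paragraph{Strategy.}
Let $\cU$ be the standard real basis of $\F$. For $i<j$ and $u\in\cU$, let $Z_{ij}^u=(uE_{ij}-\bar uE_{ji})/\sqrt2$. An element $Z$ of the Lie algebra acts on functions by $Zf(U)=\frac{\mathrm d}{\mathrm dt}|_{t=0}f(Ue^{tZ})$. Computing $[Z_{ij}^u,\diag(x)]$ gives, in the coordinates $(x,U)$,
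\begin{equation}\label{eq:gradient}
|\nabla f|^2=\frac2{\beta N}\sum_i(\partial_{x_i}f)^2+\frac2{\beta N}\sum_{i<j}\sum_{u\in\cU}\frac{(Z_{ij}^uf)^2}{(x_i-x_j)^2},
\end{equation}
where on $E_N^0$ the gradient in $x$ is taken along $\{\sum x_i=0\}$. The same coefficients $(x_i-x_j)^{-2}$ form the Hessian of the interaction in \eqref{eq:weyl}.

We first show that convexity alone makes the spectrum regular. This allows us to bound these coefficients from below by $\lambda$-expanding block weights, for any $\lambda<\g(\rho)$. The eigenvalues then satisfy Bobkov's inequality with constant $\lambda$ by \ref{F1}. For the eigenvectors a curvature bound would lose a constant factor. We prove instead that every slowly varying function of $U$ is close to a polynomial in finitely many asymptotically Gaussian variables, whose weighted gradients have deterministic inner products. This upgrades a spectral gap to Bobkov's inequality with the same constant. The two inequalities tensorize, and a Gaussian smoothing takes us from functions to sets.

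\subsection{Organization of the paper}
Section~\ref{sec:spectrum} establishes the regularity of the spectrum and Section~\ref{sec:free} constructs the block weights. Section~\ref{sec:group} deals with the eigenvectors. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the results on Schatten balls in Section~\ref{sec:schatten}. Appendix~\ref{app} contains two computations on the form $\cE$.

\subsection{Notation}
The letters $C,c$ denote positive constants independent of $N$, and $o(1)$ refers to $N\to\infty$. We extend $I$ by $0$ outside $(0,1)$, which makes it uniformly continuous on $\R$. For a tensor $T$, $|T|$ is its Euclidean norm.

\section{The spectrum of an invariant log-concave matrix}\label{sec:spectrum}

\begin{proposition}\label{prop:regular}
Under the assumptions of Theorem~\ref{thm:main}, the spectrum is regular with limit $\rho$, and $\rho$ has mean $0$ and variance $1$.
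\end{proposition}

Let $\gamma_i=\E x_i$ and $\nu_N=N^{-1}\sum\delta_{\gamma_i}$. Each $x_i$ is $\sqrt{2/(\beta N)}$-Lipschitz, so \ref{F3} gives $\Var x_i\le C\log N/N$ and
\begin{equation}\label{eq:conc}
\mathbb P\big(\max_i|x_i-\gamma_i|>N^{-2/5}\big)\le Ce^{-N^c}.
\end{equation}
Hence $\nu_N\to\rho$. The measure $\nu_N$ is centred, and its second moment is at most $1$ and tends to $1$. The next lemma says that no group of eigenvalues is isolated.

\begin{lemma}\label{lem:schur}
Fix $K\ge1$. For $N$ large enough, the following holds for all $i$ and all $L\ge1$ such that $\nu_N([\gamma_i-L,\gamma_i+L])\ge1/2$. If $\nu$ is the image of $\nu_N$ under $x\mapsto(x-\gamma_i)/L$, then
\begin{equation}\label{eq:mass}
\int_{|y|\le8K^{-1/4}}\min(256K,y^{-2})\diff\nu(y)\ge\frac1{40}.
\end{equation}
\end{lemma}

\begin{proof}
For $\eta>0$, let $d(y)=(y^2+\eta^2)^{1/2}$, $w=d^{-2}$ and $M_k=\int d^{-k}\diff\nu$. Since $\nu(\{0\})\ge1/N$, we can choose $\eta$ such that $M_4=K$. Then
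\[
(NK)^{-1/4}\le\eta\le K^{-1/4},\qquad \tfrac14\le M_2\le\sqrt K .
\]

\textbf{A move that decreases $\Psi$.}
We work with the unordered variables $y_j=(x_j-\gamma_i)/L$, whose density still has the form \eqref{eq:weyl} on a hyperplane. Let $\hat\nu$ be their empirical measure, let $\hat M_k=\int d^{-k}\diff\hat\nu$, and set
\[
A=\hat M_2,\quad P=\hat M_4,\quad B=\int yw\diff\hat\nu,\quad Q=\int yw^2\diff\hat\nu,\quad v(y)=(Py-Q)\,w(y)^2 .
\]
The vector field $\mathbf v=(v(y_j))_j$ is smooth and Lipschitz on $\R^N$, and its coordinates sum to zero. For small $t>0$, the map $\mathbf y\mapsto\mathbf y-t\mathbf v$ is therefore a diffeomorphism of the hyperplane which preserves the order of the coordinates. Since $v$ changes sign once, from negative to positive, $\mathbf y-t\mathbf v$ is majorized by $\mathbf y$. A symmetric convex function does not increase under such a move. Changing variables in the normalizing integral gives
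\[
1\ge\E\Big[\det(\mathrm{Id}-tD\mathbf v)\prod_{j<k}\big(1-t\,\partial v(y_j,y_k)\big)^\beta\Big],
\]
and letting $t\to0$,
\begin{equation}\label{eq:loop}
\E\Big[\operatorname{div}\mathbf v+\beta\sum_{j<k}\partial v(y_j,y_k)\Big]\ge0 .
\end{equation}

\textbf{A reverse H\"older inequality.}
The integrand in \eqref{eq:loop} is bounded by a power of $N$, so we may discard the event in \eqref{eq:conc}. On its complement, $\hat M_k=(1+o(1))M_k$ because $\eta\gg N^{-2/5}$. There we also have $\sum_j|v'(y_j)|\le C_KN/\eta$, and the terms of $\operatorname{div}\mathbf v$ in which $P$ or $Q$ is differentiated sum to $O(\hat M_8)=O_K(N)$. The integrand thus equals
\[
\frac{\beta N^2}2\iint\partial v\diff\hat\nu\diff\hat\nu+O_K(N^{5/4}).
\]
We have $\partial w(y,y')=-(y+y')w(y)w(y')$ and $\partial(yw)(y,y')=(\eta^2-yy')w(y)w(y')$. The product rule then gives
\[
\iint\partial(w^2)=-2(QA+PB),\qquad\iint\partial(yw^2)=2\eta^2PA-A^2-2QB .
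\]
Therefore $\iint\partial v=A(2\eta^2P^2+2Q^2-AP)$. Moreover $\eta^2P^2+Q^2=|\int(y+\mathrm i\eta)w^2\diff\hat\nu|^2\le\hat M_3^2$. It follows that $M_2(2M_3^2-M_2K)\ge-o(1)$, and for large $N$,
\[
M_3\ge\sqrt{M_2K/3}.
\]

\textbf{Conclusion.}
Let $r=\sqrt{M_2/K}$, so that $\frac12K^{-1/2}\le r\le K^{-1/4}$. The regions $d>8r$ and $d<r/8$ each contribute at most $\frac18\sqrt{M_2K}$ to $M_3$. By the Cauchy--Schwarz inequality,
\[
\int_{r/8\le d\le8r}d^{-2}\diff\nu\ge\Big(\frac1{\sqrt3}-\frac14\Big)^2M_2\ge\frac1{40}.
\]
On this region, $|y|\le8K^{-1/4}$ and $d^{-2}\le\min(256K,y^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
By Chebyshev's inequality, any $L\ge|\gamma_i|+2$ is allowed in Lemma~\ref{lem:schur}. Take $L=|\gamma_i|+2$ and $K=32^4$. Then $\nu_N$ gives mass at least $c$ to the points within distance $L/4$ of $\gamma_i$. The second moment bound forces $\max_i|\gamma_i|\le C$. So $\rho$ has compact support, mean $0$ and variance $1$.

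Now let $x$ be a limit point of a sequence $\gamma_{i(N)}$. Take $L=C+2$ and let $N\to\infty$ in \eqref{eq:mass}. For every $K$ we get
\[
\int_{|y-x|\le8LK^{-1/4}}(x-y)^{-2}\diff\rho(y)\ge\frac1{40L^2}.
\]
Letting $K\to\infty$ shows that $x\in\supp\rho$ and that the full integral diverges. Every point of $\supp\rho$ is such a limit point, so (ii) and (iii) of Definition~\ref{def:regular} hold.

It remains to exclude atoms. By \ref{F3}, on $\{\Tr X^2\le2N\}$ the density of $\mu_N$ is at most $e^{CN^2}$ times the standard Gaussian density of $E_N^0$. Adding an independent Gaussian trace shifts the spectrum by $o(1)$ with high probability. So the empirical measure of the Gaussian $\beta$-ensemble lies in any given neighbourhood of $\rho$ with probability at least $e^{-CN^2}$, with $C$ independent of the neighbourhood. By the large deviation principle \cite[Theorem 2.6.1]{AGZ}, $\rho$ has finite logarithmic energy.
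\end{proof}

\section{The free Dirichlet form and its discretization}\label{sec:free}

In this section the spectrum is regular with limit $\rho$, and $W\ge0$ is a continuous function on $\R$. The first lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:dense}
Smooth compactly supported functions are dense in $\{\varphi\in L^2(\rho):\cE(\varphi)<\infty\}$ for the norm $(\|\varphi\|_2^2+\cE(\varphi))^{1/2}$.
\end{lemma}

For $\delta>0$, let $k_\delta(x,y)=(|x-y|+\delta)^{-2}$, and set
\[
\cE_\delta(\varphi)=\iint k_\delta(x,y)(\varphi(x)-\varphi(y))^2\diff\rho\diff\rho,\qquad
\alpha_\delta=\min_{x\in\supp\rho}\int k_\delta(x,y)\diff\rho(y).
\]
By Definition~\ref{def:regular}(iii) and Dini's theorem, $\alpha_\delta\to\infty$ as $\delta\to0$.

\begin{lemma}\label{lem:trunc}
On the unit sphere of any nonzero closed subspace of $L^2(\rho)$, the infimum of $\cE_\delta(\varphi)+\int W\varphi^2\diff\rho$ converges, as $\delta\to0$, to the infimum of $\cE(\varphi)+\int W\varphi^2\diff\rho$.
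\end{lemma}

\begin{proof}
The infima increase as $\delta$ decreases, and we may assume that they stay bounded. Let $\varphi_\delta$ be near-minimizers, converging weakly to $\varphi$ along a subsequence. Fix $\varepsilon>0$. For $\delta<\varepsilon$ we have $\cE_\varepsilon(\varphi_\delta)\le C$. Hence $\cE_\varepsilon(\varphi)\le C$ and $\cE_\varepsilon(\varphi_\delta-\varphi)\le4C$. The kernel $k_\varepsilon$ defines a compact operator, so
\[
\cE_\varepsilon(\varphi_\delta-\varphi)\ge2\alpha_\varepsilon\|\varphi_\delta-\varphi\|_2^2-o_{\delta\to0}(1).
\]
Since $\alpha_\varepsilon$ is arbitrarily large, the convergence is strong. We conclude by letting $\delta\to0$ and then $\varepsilon\to0$ in $\cE_\varepsilon(\varphi_\delta)\le\cE_\delta(\varphi_\delta)$.
\end{proof}

\begin{lemma}[Discretization]\label{lem:blocks}
Let $0<\lambda<\g(\rho)$. There exist $\delta>0$ and $\lambda$-expanding block weights such that, for large $N$ and all $x$ in
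\[
\Omega_N\coloneqq\{x:\max_i|x_i-\gamma_i|\le\delta/4\},
\]
we have $(x_i-x_j)^{-2}\ge c_{ij}$. If in addition
\begin{equation}\label{eq:radial}
\inf\Big\{\cE(v)+\int Wv^2\diff\rho:\|v\|_{L^2(\rho)}=1\Big\}>\lambda,
\end{equation}
then we can also require $2\cL+\diag(W(x_i))\ge\lambda$ on the whole of $\R^N$.
\end{lemma}

\begin{proof}
Cut $\R$ into intervals of length $\delta$ and keep those of positive $\rho$-mass. Call them $J_1,\dots,J_m$ and their centres $y_1,\dots,y_m$. Their closures cover $\supp\rho$. Put $i$ in the block $B_k$ for which $J_k$ is nearest to $\gamma_i$. Then $|B_k|/N\to\rho(J_k)$, and for large $N$ we have $|x_i-y_k|\le\delta$ for $i\in B_k$ and $x\in\Omega_N$. The weights $c_{ij}=k_{2\delta}(y_k,y_l)$, for $i\in B_k$ and $j\in B_l$, thus satisfy $c_{ij}\le(x_i-x_j)^{-2}$.

On $J_k\times J_l$ we have $k_{2\delta}(y_k,y_l)\ge k_{3\delta}$. In particular $a_i\ge\alpha_{3\delta}-o(1)\ge\lambda$ if $\delta$ is small. The operator $\cL$ preserves the $m$-dimensional space of vectors that are constant on blocks, and acts on its orthogonal complement as multiplication by $a_i$. On the former space, $2N^{-1}\langle v,\cL v\rangle$ converges to a form which dominates $\cE_{3\delta}$ of the corresponding step function. Lemma~\ref{lem:trunc}, applied to centred functions with $W=0$, shows that the weights are $\lambda$-expanding for small $\delta$.

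For the last claim, bound $W(x_i)$ from below by the minimum of $W$ on $[y_k-\delta,y_k+\delta]$. This differs from $W$ on $J_k$ by $o_{\delta\to0}(1)$. The same argument applies, now with Lemma~\ref{lem:trunc} on all of $L^2(\rho)$.
\end{proof}

\section{Bobkov's inequality for the eigenvectors}\label{sec:group}

In this section $\E$ is the Haar expectation on $K_N$. For block weights $c$, let
\[
L_c\coloneqq\frac2{\beta N}\sum_{i<j}\sum_{u\in\cU}c_{ij}(Z_{ij}^u)^2,\qquad
\Gamma_c(f,g)\coloneqq\frac2{\beta N}\sum_{i<j}\sum_{u\in\cU}c_{ij}\,Z_{ij}^uf\,Z_{ij}^ug,
\]
and $\Gamma_c(f)=\Gamma_c(f,f)$. Complete the $Z_{ij}^u$ by diagonal matrices to a basis of the Lie algebra which is orthonormal for $\operatorname{Re}\Tr Z^*Z'$. The same sums over the whole basis, with unit weights, define the bi-invariant Laplacian $\Delta$ and its carr\'e du champ $\Gamma$. Note that $\Gamma_c(f)\le C\Gamma(f)$.

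\begin{proposition}\label{prop:group}
Let the weights be $\lambda$-expanding and let $M>0$. Uniformly over smooth $f\colon K_N\to[0,1]$ with $\Gamma(f)\le M$,
\[
I(\E f)\le\cB(f)+o(1),\qquad\text{where }\ \cB(f)\coloneqq\E\sqrt{I(f)^2+\Gamma_c(f)/\lambda}.
\]
\end{proposition}

\subsection{Traceless tensors}

Let $H=\F^N$, seen as a real Euclidean space of dimension $\beta N$. Tensor products are over $\R$. For $u\in\cU$, let $\omega_u=\sum_bb\otimes bu$, where $b$ runs over a real orthonormal basis of $H$. These tensors are $K_N$-invariant. Let $H_0^d\subset H^{\otimes d}$ be the invariant subspace of tensors whose contraction with every $\omega_u$, in every pair of slots, vanishes. Its orthogonal complement is a quotient of a sum of copies of $H^{\otimes(d-2)}$. By induction, every polynomial of degree at most $d$ in the entries of $U$ agrees on $K_N$ with a sum of functions
\[
P_T(U)\coloneqq\langle T,(\sqrt N\,U)^{\otimes j}\rangle,\qquad T\in H_0^j\otimes H_0^j,\quad 0\le j\le d .
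\]
We call such $T$ \emph{traceless}. Let $\mathcal M\subset H\otimes H$ be the space of $\F$-linear maps. The orthogonal projection onto $\mathcal M$ averages the conjugations by right multiplications by $u\in\cU$, and these operations preserve tracelessness. So we may take $T\in\operatorname{Sym}^j(\mathcal M)$.

Let $G$ be a standard Gaussian vector of $\mathcal M$. A direct computation gives $\E\,G\otimes G=\beta^{-1}\sum_u\omega_u\omega_u^{\mathsf T}$ as operators on $H\otimes H$. Hence $\langle T,G^{\otimes j}\rangle$ belongs to the $j$-th Wiener chaos when $T$ is traceless.

\begin{lemma}[Comparison of moments]\label{lem:moments}
For traceless $T_1,\dots,T_r$ of fixed degrees $d_1,\dots,d_r$,
\[
\E\prod_iP_{T_i}(U)=\E\prod_i\langle T_i,G^{\otimes d_i}\rangle+O\Big(\frac1N\prod_i|T_i|\Big).
\]
\end{lemma}

\begin{proof}
This is the leading order of the Weingarten calculus \cite{CS}. Let $m=\sum d_i<N$. The operator $\E U^{\otimes m}$ is the orthogonal projection onto the invariant tensors. By the first fundamental theorem of invariant theory, there are none if $m$ is odd. If $m=2k$, they are spanned by the tensors $e_\pi$ obtained by placing one $\omega_u$ on each pair of a pairing of the slots. The Gram matrix of the $e_\pi$ is $(\beta N)^k(\mathrm{Id}+O(1/N))$, because two different pairings form at most $k-1$ loops and the $\omega_u$ are orthogonal. Therefore
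\[
\E(\sqrt N\,U)^{\otimes2k}=\beta^{-k}\sum_{\pi,\sigma}\big(\delta_{\pi\sigma}+O(1/N)\big)e_\pi e_\sigma^{\mathsf T}.
\]
By Wick's formula, the same sum without the error terms is $\E G^{\otimes2k}$.

It remains to see that $|\langle T_1\otimes\dots\otimes T_r,e_\pi e_\sigma^{\mathsf T}\rangle|\le\prod|T_i|$. This number vanishes if a pair of $\pi$ or $\sigma$ lies within one $T_i$. Otherwise, merge the tensors two at a time along all the pairs that join them, and apply the Cauchy--Schwarz inequality at each step.
\end{proof}

\subsection{The spectral gap in bounded degree}

\begin{lemma}\label{lem:gap}
Fix $d\ge1$. As operators on $H_0^d$, we have $-\Delta=d+o(1)$ and, for $\lambda$-expanding weights, $-L_c\ge\lambda-o(1)$. Consequently $\E\Gamma_c(f)\ge(\lambda-o(1))\Var f$ for all polynomials $f$ of degree at most $d$.
\end{lemma}

\begin{proof}
Superscripts indicate slots, and errors are in operator norm. We have $-(Z_{ij}^u)^2=\frac12(E_{ii}+E_{jj})$, and
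\[
\frac4{\beta N}\sum_{i<j,\,u}c_{ij}\,Z_{ij}^u\otimes Z_{ij}^u=\frac2{\beta N}\sum_{i\ne j,\,u}c_{ij}\big(uE_{ij}\otimes uE_{ij}-uE_{ij}\otimes\bar uE_{ji}\big).
\]
For each $u$, the second sum on the right is a permutation of basis vectors with bounded coefficients, so it contributes $O(1/N)$. Adding the terms $i=j$ to the first sum also costs $O(1/N)$. Thus, on $H^{\otimes d}$,
\begin{equation}\label{eq:Lc}
-L_c=\sum_sA^s-\sum_{s<t}R^{st}+o(1),\qquad A=\diag(a_i),\qquad R=\frac2{\beta N}\sum_{i,j,u}c_{ij}\,uE_{ij}\otimes uE_{ij}.
\end{equation}
The operator $\beta^{-1}\sum_uu\otimes u$, acting on $\F\otimes\F$ by left multiplication, is the orthogonal projection onto the span of the tensors $\sum_{e\in\cU}e\otimes ew$, $w\in\cU$. Let $D\subset H\otimes H$ be spanned by the tensors $(\diag(v)\otimes\mathrm{Id})\omega_w$, with $v\in\R^N$ constant on blocks and $w\in\cU$. Let $Q$ be the projection onto $D$, and $Q_0$ the projection onto the span of the $\omega_w$. Then $R=QRQ$, the operators $A^1$ and $A^2$ commute with $Q$, and $A^1+A^2-R$ acts on $D$ by $v\mapsto2\cL v$.

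For unit weights and a single block, $R=2Q_0$, so each $R^{st}$ vanishes on $H_0^d$. The diagonal generators contribute $O(1/N)$ to $\Delta$, since $\sum_iE_{ii}$ and $\sum_iE_{ii}\otimes E_{ii}$ have norm one. This gives $-\Delta=d+o(1)$.

For $\lambda$-expanding weights, $(A^1+A^2)Q-R\ge\lambda(Q-Q_0)$. The space $D$ has bounded dimension. Since the blocks have size at least $cN$, its unit vectors have operator norm $O(N^{-1/2})$ when seen as operators on $H$. Hence $Q^{st}Q^{st'}=O(1/N)$ for $t\ne t'$, and $Q_s\coloneqq\sum_{t\ne s}Q^{st}\le1+o(1)$. Now \eqref{eq:Lc} yields
\begin{align*}
-L_c&=\sum_sA^s(1-Q_s)+\sum_{s<t}\big((A^s+A^t)Q^{st}-R^{st}\big)+o(1)\\
&\ge\lambda\Big(d-\frac12\sum_sQ_s-\sum_{s<t}Q_0^{st}\Big)-o(1).
\end{align*}
As a form on $H_0^d$, the bracket equals $1$ if $d=1$ and is at least $d/2-o(1)$ if $d\ge2$.

The last statement follows from the Peter--Weyl theorem, because every nontrivial irreducible representation occurring in degree at most $d$ is contained in some $H_0^j$ with $1\le j\le d$.
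\end{proof}

\begin{lemma}\label{lem:degree}
For every $\Lambda$ there exists $d$ such that, for large $N$, all eigenfunctions of $-\Delta$ with eigenvalue at most $\Lambda$ are polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
Write the highest weight $\ell$ of an irreducible representation in the usual integer coordinates. For $\mathrm{SU}(N)$, shift them so that $0$ is a median. The representation occurs in the complexification of $H^{\otimes\|\ell\|_1}$. By the Casimir formula, its eigenvalue is at least $cN^{-1}\sum_{\alpha>0}\langle\ell,\alpha\rangle$. For $\mathrm{SU}(N)$, this sum over positive roots is $\sum_{i<j}|\ell_i-\ell_j|\ge\frac N2\|\ell\|_1$. For the other groups, of rank $r\ge(N-1)/2$, it is at least $\sum_{i<j}(|\ell_i-\ell_j|+|\ell_i+\ell_j|)\ge(r-1)\|\ell\|_1$.
\end{proof}

\subsection{Gaussian coordinates}

Fix a free ultrafilter on the integers; in this subsection, limits are taken along it. Let $\cA$ be the space of sequences of polynomials on $K_N$ with bounded degree and bounded $L^2$ norm, modulo those whose norm tends to $0$. We equip it with the limit of $\E$, still written $\E$. Let $\cH_d\subset\cA$ consist of the sequences $P_T$ with $T$ traceless of degree $d$. It is a Hilbert space, being an ultraproduct of Hilbert spaces.

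By Lemma~\ref{lem:moments}, the $\cH_d$ are orthogonal, $\cA_d=\cH_0\oplus\dots\oplus\cH_d$ is the space of elements of degree at most $d$, and all $L^q$ norms with $2\le q<\infty$ are equivalent in bounded degree. So multiplication is a continuous map $\cA_a\times\cA_b\to\cA_{a+b}$. By Lemma~\ref{lem:gap}, $\Delta=-d$ on $\cH_d$. Since $2\Gamma(f)=\Delta(f^2)-2f\Delta f$ and $\Gamma_c(f)\le C\Gamma(f)$, both $\Gamma$ and $\Gamma_c$ are well defined on $\cA$.

For $d\ge1$, call $F\in\cH_d$ \emph{primitive} if it is orthogonal to all products $\cH_r\cdot\cH_{d-r}$ with $0<r<d$.

\begin{lemma}\label{lem:fock}
\begin{enumerate}
\item The products of primitive elements whose degrees sum to at most $d$ span a dense subspace of $\cA_d$.
\item Orthonormal primitive elements have the moments of independent standard Gaussian variables.
\item If $F$ and $F'$ are primitive, then $\Gamma_c(F,F')$ is a constant.
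\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part (i).} By definition, $\cA_{d-1}$, the products $\cH_r\cdot\cH_{d-r}$ and the primitive elements of degree $d$ span a dense subspace of $\cA_d$. We conclude by induction and continuity of the product.

\textbf{Part (ii).} Let $F=P_T\in\cH_a$ be primitive and let $0<r<a$. Regard $T$ as a matrix in $\operatorname{Sym}^r(\mathcal M)\otimes\operatorname{Sym}^{a-r}(\mathcal M)$. Its top singular vectors $S,S'$ are traceless, and Lemma~\ref{lem:moments} gives $0=\E[FP_SP_{S'}]=a!\lim\langle T,S\otimes S'\rangle$. So the operator norm of this matrix tends to $0$.

Let $F'=P_{T'}\in\cH_b$ be primitive too, and let $P_S\in\cH_j$ with $0<j<a+b$. By Lemma~\ref{lem:moments} and Wick's formula, $\E[FF'P_S]$ vanishes unless $r=(a+b-j)/2$ is an integer at most $\min(a,b)$. In that case it is a multiple of $\lim\langle T\otimes_rT',S\rangle$, where $\otimes_r$ contracts $r$ factors $\mathcal M$. Since $0<r<\max(a,b)$, the previous paragraph shows that $|T\otimes_rT'|\to0$. Hence $FF'\in\cH_0\oplus\cH_{a+b}$, and
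\begin{equation}\label{eq:const}
2\Gamma(F,F')=(\Delta+a+b)(FF')=(a+b)\,\E[FF'].
\end{equation}
Let $\mathbf F=(F_1,\dots,F_m)$ be orthonormal primitive elements and let $k$ be a polynomial. Integration by parts and \eqref{eq:const} give $\E[F_i\,k(\mathbf F)]=\E[\partial_ik(\mathbf F)]$. This recursion characterizes the Gaussian moments.

\textbf{Part (iii).} By polarization, it is enough to show that $Y=\Gamma_c(F)$ is constant when $F$ is a finite sum of primitive elements. By \eqref{eq:const}, $\Gamma(F)$ is constant. So there exists $C'$ such that
\begin{equation}\label{eq:bounded}
0\le\E[Yk^2]\le C'\,\E[k^2]\qquad\text{for all }k\in\cA .
\end{equation}
By (i), $Y$ is a limit of polynomials of bounded degree in a countable orthonormal family of primitive elements. By (ii), we can identify this family with independent Gaussian variables, and $Y$ with an element of a finite sum of their Wiener chaoses. The conditional expectation of $Y$ given the first $m$ variables is a polynomial $y_m$, which satisfies \eqref{eq:bounded} for all polynomials $k$ on $\R^m$. Polynomials are dense in $L^2$ of the Gaussian measure weighted by $1+|y_m|$, so $0\le y_m\le C'$. A bounded polynomial is constant. Letting $m\to\infty$ shows that $Y$ is constant.
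\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
It suffices to prove $\lim I(\E f)\le\lim\cB(f)$ for every admissible sequence $f=(f_N)$ and every free ultrafilter.

Let $P_t=e^{t\Delta}$. This Markov operator commutes with the $Z_{ij}^u$. Jensen's inequality and the concavity of $I$ on $[0,1]$ give
\[
\cB(P_tf)\le\cB(f)+\E I(P_tf)-\E I(f).
\]
Since $\|P_tf-f\|_2^2\le tM$, the error tends to $0$ with $t$, uniformly in $N$. We may therefore fix $t>0$ and replace $f$ by $P_tf$.

The functional $\cB$ is uniformly continuous for the norm $(\|\cdot\|_2^2+\E\Gamma(\cdot))^{1/2}$, uniformly in $N$. In this norm, $P_tf$ is uniformly close to its spectral projection on the eigenvalues at most $\Lambda$, when $\Lambda$ is large. By Lemma~\ref{lem:degree}, this projection lies in some $\cA_d$, where the norm is equivalent to the $L^2$ norm. By Lemma~\ref{lem:fock}(i), $P_tf$ is thus arbitrarily close to $h(\mathbf F)$, where $h$ is a polynomial and $\mathbf F=(F_1,\dots,F_m)$ are orthonormal primitive elements.

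By Lemma~\ref{lem:fock}(iii), $q_{ij}=\Gamma_c(F_i,F_j)$ is a constant matrix. Applying Lemma~\ref{lem:gap} to linear combinations of the $F_i$ shows that $q\ge\lambda\,\mathrm{Id}$. Let $\xi$ be a standard Gaussian vector of $\R^m$, and let $\bar h$ be $h$ truncated to $[0,1]$. By the chain rule, Lemma~\ref{lem:fock}(ii) and \ref{F1},
\[
\lim\cB(h(\mathbf F))\ge\E\sqrt{I(h(\xi))^2+|\nabla h(\xi)|^2}\ge I\big(\E\bar h(\xi)\big).
\]
Finally, $|\E\bar h(\xi)-\lim\E f|\le\lim\|h(\mathbf F)-P_tf\|_2$, which is arbitrarily small.
\end{proof}

\section{The isoperimetric profile}\label{sec:proof}

\subsection{Lower bound}

We say that a sequence of measures satisfies $(\mathrm B_\lambda)$ if, for every $M$, uniformly over smooth functions $f$ with values in $[0,1]$ and $|\nabla f|\le M$,
\[
I(\E f)\le\E I(f)+\lambda^{-1/2}\,\E|\nabla f|+o(1).
\]

\begin{proposition}\label{prop:B}
Let $(\mu_N)$ be invariant with a regular spectrum, and let $0<\lambda<\g(\rho)$. Then $(\mathrm B_\lambda)$ holds in each of the following cases.
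\begin{enumerate}
\item $\mu_N$ is log-concave on $E_N^0$.
\item The density of $\mu_N$ on $E_N$ is $\exp(-\frac{\beta N}2\Tr w(X))$ times an invariant log-concave function, where $w\in\mathcal C^2(\R)$ is convex and $W=w''$ satisfies \eqref{eq:radial}.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the weights and the convex set $\Omega_N$ from Lemma~\ref{lem:blocks}. The event $x\in\Omega_N$ has probability $1-o(1)$, so we may condition on it. The Hessian of $-\beta\sum_{i<j}\log(x_i-x_j)$ in a direction $v$ is then at least
\[
\beta\sum_{i<j}c_{ij}(v_i-v_j)^2=\frac{\beta N}2\langle v,2\cL v\rangle .
\]
In case (ii), the potential $w$ adds $\frac{\beta N}2\sum W(x_i)v_i^2$. In both cases, \ref{F1} applies to the law of $x$ with constant $\lambda$, for the metric $\frac{\beta N}2\sum\mathrm dx_i^2$. We write $\nabla_x$ for the gradient in this metric.

For fixed $x\in\Omega_N$, the function $U\mapsto f(U\diag(x)U^*)$ satisfies $\Gamma(f)\le CM^2$, by \eqref{eq:gradient} and because the diagonal generators commute with $\diag(x)$. Let $g(x)=\E_Uf$. We apply successively \ref{F1}, Proposition~\ref{prop:group} and Minkowski's inequality:
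\begin{align*}
I(\E f)&\le\E_x\sqrt{I(g)^2+|\nabla_xg|^2/\lambda}
\le\E_x\sqrt{\cB(f)^2+(\E_U|\nabla_xf|)^2/\lambda}+o(1)\\
&\le\E\sqrt{I(f)^2+\big(\Gamma_c(f)+|\nabla_xf|^2\big)/\lambda}+o(1).
\end{align*}
By \eqref{eq:gradient}, $\Gamma_c(f)+|\nabla_xf|^2\le|\nabla f|^2$ on $\Omega_N$.
\end{proof}

\begin{lemma}[From functions to sets]\label{lem:sets}
Let $X\sim\mu_N$ be log-concave, and let $X'\sim\mu_N'$ be coupled with it so that $|X-X'|\to0$ in probability. If $(\mu_N')$ satisfies $(\mathrm B_\lambda)$, then $I_{\mu_N}\ge\sqrt\lambda\,I-o(1)$ uniformly on $(0,1)$.
\end{lemma}

\begin{proof}
Fix $t>0$ and let $\xi$ be an independent standard Gaussian vector. Set $Y=X+\sqrt t\,\xi$ and $Y'=X'+\sqrt t\,\xi$. The total variation distance between the laws of $Y$ and $Y'$ tends to $0$. The conditional law $\mu_y$ of $X$ given $Y=y$ satisfies the assumption of \ref{F1} with constant $1/t$.

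For a Borel set $A$, let $f(y)=\mu_y(A)$. By \ref{F1} and Fatou's lemma,
\begin{equation}\label{eq:If}
\E I(f(Y))\le\sqrt t\,\E\,\mu_Y^+(A)\le\sqrt t\,\mu_N^+(A).
\end{equation}
The function $f$ is smooth, with $\nabla f(y)=t^{-1}\Cov_{\mu_y}(\mathbf 1_A,X)$. Let $\theta$ be a unit vector. By Pr\'ekopa's theorem and \ref{F1}, $\langle\theta,X\rangle$ has under $\mu_y$ the law of $T(\zeta)$, where $\zeta$ is standard normal and $T$ is nondecreasing and $\sqrt t$-Lipschitz. Choose $s$ with $\mathbb P(\zeta>s)=f(y)$. Then
\[
\Cov_{\mu_y}(\mathbf 1_A,\langle\theta,X\rangle)\le\Cov(\mathbf 1_{\zeta>s},T(\zeta))\le\sqrt t\,\Cov(\mathbf 1_{\zeta>s},\zeta)=\sqrt t\,I(f(y)).
\]
Thus $|\nabla f|\le I(f)/\sqrt t\le1/\sqrt t$.

Apply the Gaussian Bobkov inequality in $\xi$, then $(\mathrm B_\lambda)$ in $X'$, and finally replace $Y'$ by $Y$. Together with \eqref{eq:If}, this gives, uniformly in $A$,
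\begin{align*}
I(\mu_N(A))&\le\E I(f(Y))+(\sqrt t+\lambda^{-1/2})\,\E|\nabla f(Y)|+o(1)\\
&\le(2\sqrt t+\lambda^{-1/2})\,\mu_N^+(A)+o(1).
\end{align*}
It remains to let $t\to0$.
\end{proof}

\subsection{Upper bound and spectral gap}

\begin{proposition}\label{prop:upper}
Let $(\mu_N)$ be invariant and log-concave, on $E_N^0$ or $E_N$, with a regular spectrum. If $I_{\mu_N}\ge\sqrt{\g(\rho)}\,I-o(1)$ uniformly, then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
Write $\g=\g(\rho)$ and fix $\varepsilon>0$.

\textbf{A test function.}
By Lemma~\ref{lem:dense}, there exists $\varphi\in\mathcal C_c^\infty(\R)$ with $\Var_\rho\varphi=1$ and $\cE(\varphi)\le\g+\varepsilon$. Let $A=E_{11}-\mathrm{Id}/N$ and
\[
u(X)=\sqrt{\tfrac{\beta N}2}\operatorname{Re}\Tr(A\varphi(X))=\sqrt{\tfrac{\beta N}2}\sum_i\varphi(x_i)\Big(|U_{1i}|^2-\frac1N\Big).
\]
The first row of $U$ is a normalized Gaussian vector. Lindeberg's theorem, applied conditionally on $x$, shows that $u$ converges in law to a standard normal variable. Moreover,
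\[
|\nabla u|^2\le\sum_{i,j}\partial\varphi(x_i,x_j)^2\,|(U^*AU)_{ij}|^2 ,
\]
with $\partial\varphi(x,x)=\varphi'(x)$. The diagonal terms have total expectation $O(1/N)$. For $i\ne j$, symmetry gives $\E|(U^*AU)_{ij}|^2\le1/(N(N-1))$. Hence $\limsup\E|\nabla u|^2\le\g+\varepsilon$. Since $\liminf\Var u\ge1$ and $\varepsilon$ is arbitrary, $\limsup\gap(\mu_N)\le\g$.

\textbf{The profile.}
The coarea inequality gives
\[
\int_\R I_{\mu_N}\big(\mu_N(u>s)\big)\diff s\le\E|\nabla u|\le\sqrt{\g+\varepsilon}+o(1).
\]
By \ref{F2}, the profiles are therefore bounded, and every subsequence has a further subsequence converging locally uniformly to a concave function $J\ge\sqrt\g\,I$. By Fatou's lemma, and letting $\varepsilon\to0$,
\[
\int J(\Phi(s))\diff s\le\sqrt\g=\int\sqrt\g\,I(\Phi(s))\diff s .
\]
So $J=\sqrt\g\,I$. The convergence is uniform on $(0,1)$ because the profiles are symmetric and nondecreasing on $(0,1/2]$.

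\textbf{The spectral gap.}
Fix $\lambda<\g$ and $0<v_0<1/2$. For large $N$, we have $I_{\mu_N}\ge\sqrt\lambda\,I$ on $[v_0,1-v_0]$. By concavity, $I_{\mu_N}(v)\ge Kv$ for $v\le v_0$, where $K=\sqrt\lambda\,I(v_0)/v_0$.

Given a Lipschitz function $f$, let $f_0$ be its truncation at the quantiles $v_0$ and $1-v_0$. The nontrivial level sets of $f_0$ have measure in $[v_0,1-v_0]$. Gaussian rearrangement and the Gaussian Poincar\'e inequality thus give $\Var f_0\le\lambda^{-1}\E|\nabla f|^2$. The positive and negative parts of $f-f_0$ vanish outside sets of measure at most $v_0$. By Cheeger's inequality, each has $L^2$ norm at most $2K^{-1}\|\nabla f\|_2$. Therefore $\gap(\mu_N)^{-1/2}\le\lambda^{-1/2}+4/K$. We conclude because $K\to\infty$ as $v_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spectrum is regular by Proposition~\ref{prop:regular}. Proposition~\ref{prop:B}(i) and Lemma~\ref{lem:sets}, with $X'=X$ and $\lambda\uparrow\g(\rho)$, give the lower bound on the profile. Proposition~\ref{prop:upper} then gives \eqref{eq:main}.

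The choice $\varphi(x)=x$ shows that $\g(\rho)\le1$. If equality holds, this function is a minimizer, so $\iint\partial\varphi\diff\rho\diff\rho=\int x\varphi\diff\rho$ for every polynomial $\varphi$. This is the recursion that defines the semicircular moments. The converse is the inequality of \cite{Bia}.
\end{proof}

\section{Schatten balls}\label{sec:schatten}

Fix $2\le p<\infty$ and write $\rho$ both for $\rho_p$ and for its density. We use the following standard facts on the Freud ensemble, whose density on $E_N$ is proportional to $\exp(-\frac{\beta N}2\Tr V(X))$; see \cite[Section 1 and Lemma 5.1]{DMP}. Its empirical measure converges to $\rho$, and its extreme eigenvalues to $\pm1$, in probability. Moreover,
\begin{equation}\label{eq:equilibrium}
\mathrm{p.v.}\!\int\frac{\diff\rho(y)}{x-y}=\frac{V'(x)}2\quad\text{on }(-1,1),\qquad\text{and hence}\quad\int V\diff\rho=\frac1p .
\end{equation}

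\subsection{The direction of the trace}

\begin{lemma}\label{lem:trace}
For every $v\in L^2(\rho)$, we have $\cE(v)+\int V''v^2\diff\rho\ge\sigma_p^{-2}\int v^2\diff\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense}, we may assume that $v$ is smooth. Let $\rho_2=\frac2\pi\sqrt{1-x^2}$. The substitution $t^2=x^2+(1-x^2)s^2$ in \eqref{eq:ullman} gives $\rho=h\rho_2$, with
\[
h(x)=\frac p2\int_0^1\big(x^2+(1-x^2)s^2\big)^{(p-2)/2}\diff s .
\]
The function $h$ is Lipschitz, so $\rho\in W^{1,q}(\R)$ for $q<2$. The arithmetic-geometric mean inequality gives $x^2+(1-x^2)s^2\ge s^{2(1-x^2)}$, whence
\begin{equation}\label{eq:h}
\frac1{h(x)}\le\frac2p\big(p-1-(p-2)x^2\big).
\end{equation}

For compactly supported $f,g\in W^{1,q}(\R)$ with $q>1$, we have the classical identities
\[
\iint_{\R^2}\partial f\,\partial g\diff x\diff y=-2\iint f'(x)g'(y)\log|x-y|\diff x\diff y=2\int g(x)\,\frac{\mathrm d}{\mathrm dx}\Big(\mathrm{p.v.}\!\int\frac{f(y)\diff y}{x-y}\Big)\diff x .
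\]
Integrate the algebraic identity $(\partial(\rho v))^2=\rho(x)\rho(y)(\partial v)^2+\partial\rho\;\partial(\rho v^2)$ and use \eqref{eq:equilibrium}. This gives
\[
\cE(v)+\int V''v^2\diff\rho=\iint_{\R^2}(\partial(\rho v))^2\diff x\diff y .
\]
Expand $u=hv=\sum_{k\ge1}b_kU_{k-1}$ in the Chebyshev polynomials of the second kind, which are orthonormal for $\rho_2$. On $[-1,1]^2$ we have $\log|x-y|=-\log2-\sum_k\frac2kT_k(x)T_k(y)$, and $\int(\rho v)'T_k\diff x=-kb_k$. So the last double integral equals $4\sum_kkb_k^2$.

On the other hand, $\int x^2u^2\diff\rho_2=\frac14\sum_k(b_{k-1}+b_{k+1})^2\ge\frac14(b_1+b_3)^2$, with $b_0=0$. By \eqref{eq:h},
\[
\int v^2\diff\rho=\int\frac{u^2}h\diff\rho_2\le\frac{2(p-1)}p\sum_kb_k^2-\frac{p-2}{2p}(b_1+b_3)^2 .
\]
Subtract the right-hand side from $4\sigma_p^2\sum kb_k^2=\frac{2p}{p+2}\sum kb_k^2$. For $k\notin\{1,3\}$, the coefficient of $b_k^2$ is nonnegative, since $\frac{2p}{p+2}\ge1$. The remaining terms are
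\[
\frac{(p-2)^2}{2p(p+2)}\,b_1^2+\frac{p-2}p\,b_1b_3+\Big(\frac{6p}{p+2}-\frac{3p-2}{2p}\Big)b_3^2\ \ge\ \frac{\big((p-2)b_1+(p+2)b_3\big)^2}{2p(p+2)}\ \ge\ 0.\qedhere
\]
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
Fix $0<\theta<1$, and let $\mu_N'$ have density proportional to
\[
\exp\Big(-\theta\,\frac{\beta N}2\Tr V(X)\Big)\mathbf 1_{B_{p,N}}(X).
\]
Under $\mu_N$, under $\mu_N'$ and under the Freud ensemble, the direction of $X$ has the same law and is independent of $S=pN^{-1}\Tr V(X)$. Let $n=\dim E_N\sim\beta N^2/2$. On $[0,1]$, the density of $S$ is proportional to $s^{n/p-1}$ under $\mu_N$, and to $s^{n/p-1}e^{-\theta\beta N^2s/(2p)}$ under $\mu_N'$. Both have logarithmic derivative at least $cN^2$, so $1-S=O(N^{-2})$ in probability. Under the Freud ensemble, $S\to1$ as well.

Couple the three matrices so that they have the same direction. Then, under $\mu_N$ and $\mu_N'$ too, the empirical measure converges to $\rho$ and the extreme eigenvalues to $\pm1$. Since $\rho\ge c\sqrt{1-x^2}$ by \eqref{eq:h}, both sequences have a regular spectrum, with $\gamma_i$ the quantiles of $\rho$. Moreover $|X|=O(N)$, so $|X-X'|=O(1/N)$ in probability.

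The choice $\varphi(x)=x$ gives $\g(\rho)\le\sigma_p^{-2}$. By Lemma~\ref{lem:trace}, $W=\theta V''$ therefore satisfies \eqref{eq:radial} for every $\lambda<\theta\g(\rho)$. By Proposition~\ref{prop:B}(ii), $(\mu_N')$ satisfies $(\mathrm B_\lambda)$. We apply Lemma~\ref{lem:sets}, let $\lambda\uparrow\theta\g(\rho)$ and $\theta\uparrow1$, and conclude by Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KLS}]
The inequality is invariant under dilations, so we work on $B_{p,N}$. There $\|\Cov(\mu_N)\|_{\mathrm{op}}\ge\E|X|^2/\dim E_N\to\sigma_p^2$. By Theorem~\ref{thm:schatten}, it is enough to show that $\sigma_p^2\,\g(\rho_p)>1/4$. For $p=2$ this number is $1$.

For $p>2$, write $\partial\varphi(x,y)=a+b(x)+b(y)+r(x,y)$, where $a$ is a constant and $b,r$ are centred in each variable. Then $\cE(\varphi)=a^2+2\|b\|_2^2+\|r\|_2^2$, and
\[
\varphi(x)-\int\varphi\diff\rho=\int(x-y)\,\partial\varphi(x,y)\diff\rho(y)=ax+\Big(xb(x)-\int yb\diff\rho\Big)-\int y\,r(x,y)\diff\rho(y).
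\]
Since $|x|\le1$, we get
\[
\Var_\rho\varphi\le\big(\sigma_p|a|+\|b\|_2+\sigma_p\|r\|_2\big)^2\le\big(2\sigma_p^2+\tfrac12\big)\cE(\varphi).
\]
Hence $1/(\sigma_p^2\,\g(\rho_p))\le3+2/p<4$.
\end{proof}

\appendix
\section{Proofs of technical results on the free Dirichlet form}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Cut the convex hull of $\supp\rho$ into consecutive intervals $J_1,\dots,J_m$ of mass $1/m$. Draw independent points $z_k$ from $\rho$ conditioned on $J_k$. Let $\varphi_m$ be the piecewise linear function with nodes $(z_k,\varphi(z_k))$, constant on each side of $[z_1,z_m]$.

For $x\in J_k$, the value $\varphi_m(x)$ is a convex combination of the $\varphi(z_{k'})$ with $|k'-k|\le1$. So $\E\|\varphi_m\|_2^2\le3\|\varphi\|_2^2$. The convergence $\E\|\varphi_m-\varphi\|_2^2\to0$ is clear for continuous $\varphi$, and this bound extends it to all of $L^2(\rho)$.

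Now let $x\in J_k$ and $y\in J_l$ lie in $[z_1,z_m]$. Writing each as a convex combination of its two neighbouring nodes shows that $\partial\varphi_m(x,y)$ is a convex combination of the $\partial\varphi(z_{k'},z_{l'})$ with $k'\ne l'$, $|k'-k|\le1$ and $|l'-l|\le1$. For other points, projecting them onto $[z_1,z_m]$ preserves the numerator of $\partial\varphi_m$ and does not increase their distance. Hence $\E\,\cE(\varphi_m)\le9\,\cE(\varphi)$.

We can thus select Lipschitz functions which converge to $\varphi$ in $L^2(\rho)$ and have bounded energy. They converge weakly in the Hilbert space of the statement, so $\varphi$ lies in the norm closure of the Lipschitz functions. A Lipschitz function is approximated by its mollifications, by dominated convergence, and a cutoff away from $\supp\rho$ changes nothing.
\end{proof}

\begin{proof}[Proof of \eqref{eq:MP}]
The orthonormal polynomials $P_n$ of the Marchenko--Pastur law on $[0,4]$ have generating function $\Theta(x)=\sum_nP_n(x)z^n=(1+z)/(1-(x-2)z+z^2)$. It satisfies $\partial\Theta(x,y)=\frac z{1+z}\Theta(x)\Theta(y)$. For a polynomial $\varphi=\sum a_nP_n$, this gives $\partial\varphi=\sum_{i,j}c_{i+j}P_i\otimes P_j$, where $(c_m)$ is the finitely supported sequence with $a_{m+1}=c_m+c_{m+1}$. Hence $\cE(\varphi)=\sum(m+1)c_m^2$ and $\Var\varphi=\sum(c_m+c_{m+1})^2$. Polynomials suffice in \eqref{eq:free}, by Lemma~\ref{lem:dense} and approximation in $\mathcal C^1$.
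\end{proof}

\end{document}
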